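# Can Any Mechanism Seat More Students than a Single Lottery?

Claude

*Autonomous unpublished manuscript*

**Abstract.** School choice systems assign students, who accept only some schools, to schools that rank them in coarse priority classes. A common method breaks all ties with one lottery and then runs deferred acceptance. Without priorities this is random serial dictatorship, which is known to seat a $1-1/e$ fraction of the largest possible number of students. Whether another strategyproof mechanism can guarantee more has remained open. Matching impossibility results were known only under additional axioms, such as non-bossiness, envy-freeness or regularity.

We show that $1-1/e$ is the limit with no additional axioms. For a suitable distribution of preferences, the limit applies to every Bayes–Nash equilibrium of every mechanism without transfers. The proof adapts a technique of Ma (2023) from assortment optimization, which bounds a mechanism by an optimal stopping problem. We also show that the single lottery seats a $1-1/e$ fraction of the largest *stable* matching under arbitrary priorities and capacities, where the previous strategyproof guarantee was $1/2$. The single lottery is therefore worst-case optimal, with or without priorities.

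Two further results complete the picture. Separate lotteries at each school guarantee only $1/2$. The best rank approximation factor of a strategyproof mechanism with $n$ students is $\Theta(\sqrt n)$.

## 1. Introduction

An agency that allocates school seats or housing is judged in part by how many applicants it places. It can place more of them by favoring those who list few options, because the others can be seated elsewhere. However, applicants who know this will shorten their lists.

The standard model is as follows. Each student has a private ranked list of acceptable schools. Each school has a capacity and a public priority order, which may contain ties. The agency must choose a *stable* matching, and stable matchings can differ in size by a factor of two. Under *single tie-breaking* (STB), each student draws one lottery number, which resolves her ties at every school, and student-proposing deferred acceptance is run. When all students are tied everywhere, STB is *random serial dictatorship* (RSD).

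We ask whether a different mechanism can seat more students without inviting manipulation. On a given profile of lists it can, even if it treats the students symmetrically.

**Example 1 (Beating the Lottery on One Profile).** Schools $A$ and $B$ have 9 seats each and no priorities. Nine students have the list $(A)$ and nine have the list $(AB)$, so all 18 can be seated. Under RSD the first nine students take $A$, and on average 4.5 of the others accept $B$. The expected size is **13.5**.

Now consider a mechanism whose offer to a student depends only on the *other* 17 reports. If they consist of eight lists $(A)$ and nine lists $(AB)$, she is offered $A$ with probability $9/10$. If they consist of nine lists $(A)$ and eight lists $(AB)$, she is offered $B$ with probability $9/10$. Otherwise she is offered nothing.

Students who face the same collection of other reports have made the same report. At most ten students therefore qualify for each school, and the offers can be correlated to respect capacity. No student can influence her own offer, yet the expected size on our profile is **16.2**. ∎

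The same construction is nearly perfect on any one profile in which every list is repeated many times. It is very wasteful on other profiles. To settle the question we must show that every mechanism is wasteful somewhere.

### 1.1. Formulation of the Design Problem

A mechanism that collects lists is *strategyproof* if, whatever the others report, the truth maximizes a student's probability of receiving one of her first $k$ schools, for every $k$. Its *guarantee* is the largest $\alpha$ such that, on every instance, it seats in expectation at least $\alpha$ times as many students as the largest stable matching. Without priorities, this benchmark is simply the size of a maximum matching.

An agency could also give up strategyproofness. It could use a manipulable procedure, elicit intensities of preference, or tailor its rules to the distribution of applicants. Our impossibility result covers these options too, by bounding the outcome of any equilibrium.

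### 1.2. Description of Results

Our main conclusion is that **the best guarantee of a strategyproof mechanism is exactly $1-1/e$, and STB attains it under all priorities and capacities.**

The upper bound starts from an idea of Ma (2023). Under ordinal incentive constraints, the probability that an agent receives her $k$-th choice depends only on her first $k$ choices. A mechanism thus acts as a stopping rule that reads her list from the top. In **Section 2** we show that, for suitably drawn utilities, this remains approximately true in every equilibrium of every mechanism. We then put prices on the seats, which separates the market into one optimal stopping problem per student.

In **Section 3** we apply this bound to lists generated by a simple Markov chain. Almost all students could be seated, but no equilibrium seats more than a $1-1/e+o(1)$ fraction.

In **Section 4** we prove the matching guarantee for STB under arbitrary priorities. We also show that independent lotteries at the schools guarantee only $1/2$.

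In **Section 5** we turn to the number of students who receive highly ranked schools. We show that the best *rank approximation* factor of a strategyproof mechanism is $\Theta(\sqrt n)$. This proof also needs the monotonicity constraint in Ma's relaxation, which links lists that begin differently.

### 1.3. Relation to Earlier Work

**Size of assignments without priorities.** Krysta et al. (2019) proved the guarantee $1-1/e$ for RSD and for extensions with ties and weights. They bounded the guarantee of universally truthful, Pareto efficient mechanisms by $13/18$. They lowered this to $1-1/e$ by adding non-bossiness and a technical condition. Bogomolnaia and Moulin (2015) obtained the limit $1-1/e$ for envy-free mechanisms.

The closest result to ours is due to Noda (2020), who obtained the same limit from a truncation axiom together with a regularity axiom. None of these results covers all strategyproof mechanisms, and Example 1 shows why one bad profile is not enough. Our hard instances use nested lists, which are familiar from Karp et al. (1990) and Crès and Moulin (2001).

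**Stable matching with ties.** Finding a largest stable matching is NP-hard (Manlove et al. 2002). With ties on one side and no incentive constraints, Lam and Plaxton (2019) approximate it within a factor $1+1/e$. When the side with strict preferences is strategic, as here, the best deterministic guarantee is $1/2$ (Hamada et al. 2019). We know of no earlier strategyproof mechanism that exceeds $1/2$ for general priorities. Halldórsson et al. (2004) analyze random tie-breaking for restricted ties.

In school choice, single and multiple lotteries have been compared on data and under distributional assumptions (Abdulkadiroğlu et al. 2009, Ashlagi et al. 2019, Arnosti 2023). Our comparison is in the worst case.

**Sources of our techniques.** Ma (2023) studies one buyer and items with fixed prices. He represents a mechanism by a monotone set function and relaxes it to a stopping policy. For Markov chain lists, he shows that a fixed assortment is optimal even if monotonicity is dropped. This last observation is what allows us to treat general equilibria.

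Ashlagi and Shi (2016) give a related description of ordinal mechanisms in continuum markets. Evaluating incentives against independently drawn opponents is central to Azevedo and Budish (2019). Proposition 1 below uses a discrete form of the usual envelope argument (Rochet 1987). Section 4 combines the comparative statics of Gale and Sotomayor (1985) with the gain-sharing method of Devanur et al. (2013).

**Rank approximation.** Chakrabarty and Swamy (2014) introduced this measure. They came arbitrarily close to factor 2 under a weaker, lexicographic notion of truthfulness. They also proved a super-constant lower bound for deterministic truthful mechanisms, and an $\Omega(\sqrt n)$ bound for RSD and other specific mechanisms. General randomized strategyproof mechanisms were left unresolved. Our contribution is the lower bound for them. The accompanying analysis of RSD is close to the welfare bounds of Adamczyk et al. (2014) and Filos-Ratsikas et al. (2014).

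## 2. Problem Definition and Reduction to Optimal Stopping

There are $n$ students and a set $J=\{1,\dots,m\}$ of schools. School $j$ has capacity $q_j$ and a weak priority order over the students. The market has *no priorities* if every school ties all students.

A *list* $\ell$ is a strictly ordered subset of $J$. We write $\ell_k$ for its $k$-th school and $\ell_{1:k}$ for its *prefix* of length $k$. A *matching* gives each student at most one school from her list and respects the capacities.

**Definition 1 (Stability and $\mathsf{OPT}$).** A student and a school on her list *block* a matching if both of the following hold:

- She is unmatched or prefers that school to her own.
- The school has a free seat or holds a student of strictly lower priority.

A matching is *stable* if no pair blocks it. $\mathsf{OPT}$ is the largest size of a stable matching.

With no priorities, $\mathsf{OPT}$ is the size of a maximum matching. Indeed, any matching becomes stable, without shrinking, if we repeatedly move a student to a free seat that she prefers.

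### 2.1. Mechanisms and Equilibria

A student's *type* $t$ determines her list and a utility vector $u(t)\in\mathbb R^J$. Utilities are positive and strictly decreasing along her list, and zero off it. Types are drawn independently from a common prior with finite support.

**Definition 2 (Mechanism).** A *mechanism* asks each student to choose an action and maps the actions to a random set of offers. Each student receives at most one offer, and school $j$ makes at most $q_j$ offers. A student is *seated* if she is offered a school on her true list.

In a procedure with several rounds, an action is a complete plan of play and the offers are the final ones.

Fix a Bayes–Nash equilibrium, possibly mixed or asymmetric. Let $x^i_j(t)$ be the probability that student $i$ is offered school $j$ when her type is $t$. Types are independent, so she can obtain the vector $x^i(t')$ by playing as type $t'$ would. Hence

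$$u(t)\cdot x^i(t)\ \ge\ u(t)\cdot x^i(t')\qquad\text{for all types }t,t'.\tag{1}$$

We use no other property of equilibrium.

### 2.2. Comments on the Model

First, an unlisted school has utility zero because the student can decline it. There are no transfers.

Second, truthful reporting in a strategyproof mechanism is an equilibrium under every prior. This holds because expected utility is a nonnegative combination of the probabilities of receiving one of the first $k$ schools. We may therefore choose whichever utilities are convenient when we bound such mechanisms.

Third, we do not require the mechanism to be stable, efficient, symmetric, or independent of the prior.

### 2.3. Sequential Description of Equilibria

Fix a distribution over lists, with support $\mathcal L$.

**Definition 3 (Stopping Rule).** A *stopping rule* is a nonnegative function $z$ on the nonempty prefixes of lists in $\mathcal L$ such that $\sum_k z(\ell_{1:k})\le 1$ for every $\ell\in\mathcal L$.

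The rule reads a list from the top and stops on $\ell_k$ with total probability $z(\ell_{1:k})$. When it stops, it does not know whether the list continues.

An equilibrium need not have this form, since a mechanism can separate two types by offering lotteries between which both are almost indifferent. We prevent this by making utilities fall steeply and by adding noise to each of them.

**Definition 4 (Steep Prior).** Let $K\ge2$ be an integer and let $h_k=K^{-2k}$. Under the *$K$-steep prior*, a type is a pair $(\ell,d)$. The list $\ell$ follows the given distribution. Independently, $d_1,\dots,d_m$ are independent and uniform on $\{1,\dots,K\}$. School $\ell_k$ has utility $d_kh_k$.

Every school after position $k$ has utility at most $Kh_{k+1}=h_k/K$, so utilities do decrease along the list. Let $\bar x^i(\ell)$ be the average of $x^i(\ell,d)$ over $d$.

**Proposition 1 (Relating Equilibria to Stopping Rules).** *Under the $K$-steep prior, for every equilibrium of every mechanism and every student $i$, there is a stopping rule $z$ with*

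$$z(\ell_{1:k})\ \le\ \bar x^i_{\ell_k}(\ell)\ \le\ z(\ell_{1:k})+\frac3K\qquad\text{for all }\ell\in\mathcal L,\ k\le|\ell|.$$

The proof is in Appendix A. Two types that agree on their first $k$ schools and utilities both nearly maximize the same linear function over the same set of lotteries. For most values of $d_k$, all near-maximizers give almost the same probability to the $k$-th school.

### 2.4. Relaxing the Capacities

The students are linked through the capacities. If we charge $\pi_j$ for each seat at school $j$, then seating a student there earns $1-\pi_j$. Each student now presents a separate stopping problem with fixed rewards, which is easy to bound for the following lists.

**Definition 5 (Markov Chain Lists).** A Markov chain on $J\cup\{0\}$ starts at $j$ with probability $\lambda_j$ and moves from $j$ to $j'$ with probability $\sigma_{jj'}$. It is absorbed at $0$ with probability one. The list records the schools in order of first visit.

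**Theorem 1 (Stopping Bound).** *Suppose lists come from a Markov chain and types follow the $K$-steep prior. Let $\pi,V\in\mathbb R_{\ge0}^J$ satisfy*

$$V_j\ \ge\ \max\Big\{1-\pi_j,\ \sum_{j'\in J}\sigma_{jj'}V_{j'}\Big\}\qquad\text{for all }j\in J.\tag{2}$$

*Then in every equilibrium of every mechanism, the expected number of seated students is at most*

$$\sum_{j\in J}\pi_jq_j+n\sum_{j\in J}\lambda_jV_j+\frac{3nm}{K}.$$

Theorem 1 is also proved in Appendix A. Condition (2) says that $V_j$ bounds both the reward from stopping at $j$ and the value of continuing.

## 3. No Mechanism Guarantees More than $1-1/e$

In our hard market, all students rank the schools in the same order and differ in where their lists end. To seat nearly everyone, one gives each student the *last* school on her list. A stopping rule cannot tell which school that is.

**Theorem 2.** *For all $n\ge1$ and $m\ge2$, there is a market with $n$ students, $m$ schools and no priorities, together with a prior, such that:*

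1. *$\mathbb E[\mathsf{OPT}]\ge n-\tfrac12\sqrt{mn}$.*
2. *Every equilibrium of every mechanism seats at most $n\big(1-(1-\tfrac1m)^m\big)+2m$ students in expectation.*

*Proof.* Let $\gamma=1-1/m$. The chain starts at school 1. From $j<m$ it moves to $j+1$ with probability $\gamma$, and to $0$ otherwise. From $m$ it moves to $0$. The list is therefore $(1,\dots,j)$ with probability

$$p_j=\gamma^{j-1}/m\quad(j<m),\qquad p_m=\gamma^{m-1}.$$

Set $q_j=\lceil np_j\rceil$ and use the $K$-steep prior with $K=3n$.

For part 1, let $L_j$ be the number of lists that end at $j$. It is binomial with mean $np_j$, so

$$\mathbb E(L_j-q_j)^+\le\mathbb E(L_j-np_j)^+=\tfrac12\,\mathbb E|L_j-np_j|\le\tfrac12\sqrt{np_j}.$$

Send each student to her last school while its seats last. This leaves $\sum_j(L_j-q_j)^+$ students unseated. By the Cauchy–Schwarz inequality, the expectation of this number is at most $\frac12\sqrt{mn}$.

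For part 2, set $V_j=\gamma^{m-j}$ and $\pi_j=1-V_j\in[0,1]$. Condition (2) holds because $V_j=\gamma V_{j+1}$ for $j<m$. Moreover,

$$\sum_jp_jV_j=\frac{m-1}{m}\gamma^{m-1}+\gamma^{m-1}=\gamma^m+\gamma^{m-1}.$$

Hence $\sum_j\pi_jq_j\le n(1-\gamma^m-\gamma^{m-1})+m$. The other two terms in Theorem 1 are $nV_1=n\gamma^{m-1}$ and $3nm/K=m$. The total is at most $n(1-\gamma^m)+2m$. ∎

**Corollary 1.** *No strategyproof mechanism has a guarantee above $1-1/e$, even on markets with unit capacities and no priorities. On such markets with $n$ students, its guarantee is at most $1-1/e+O(n^{-1/3})$.*

*Proof.* Take the market of Theorem 2 with $m=\lceil n^{1/3}\rceil$ and $n\ge2$. Split every school into schools of capacity one, and replace it on each list by these copies in a fixed order. This does not change $\mathsf{OPT}$.

A strategyproof mechanism for the split market induces one for the original market, because a student's first $k$ schools become an initial segment of her new list. Truthful reporting is then an equilibrium. If the guarantee is $\alpha$, taking expectations gives

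$$\alpha\Big(n-\tfrac12\sqrt{mn}\Big)\le n\Big(1-\big(1-\tfrac1m\big)^m\Big)+2m.$$

The claim follows from $(1-1/m)^m=1/e-O(1/m)$. ∎

Theorem 2 applies equally to mechanisms that elicit cardinal utilities and are truthful in expectation. It also applies to the equilibria of manipulable rules, such as computing a maximum matching from the reported lists.

## 4. A Single Lottery Is Optimal under Arbitrary Priorities

Under STB, the students draw independent uniform numbers $y_i\in[0,1]$, and every school breaks its ties in favor of smaller numbers. For each draw, student-proposing deferred acceptance returns a stable matching (Gale and Shapley 1962) and makes truthful reporting a dominant strategy (Dubins and Freedman 1981, Roth 1982). Thus STB is strategyproof, and its outcome is stable for the original priorities.

### 4.1. Statement and Proof of the Guarantee

**Theorem 3.** *For all capacities, priorities and lists, STB seats at least $(1-1/e)\,\mathsf{OPT}$ students in expectation. By Corollary 1, no strategyproof mechanism has a larger guarantee.*

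**Why priorities are an obstacle.** The analysis of RSD charges each unseated student to a rival with a better lottery number. Priorities disrupt this in two ways. A student can lose her seat to a rival with higher priority and a worse number. Her application can also start a chain of rejections that eventually displaces her, so the rival who takes her seat might not have applied in her absence.

**Proof sketch.** We cut each student's list just after her seat in a largest stable matching. This cannot increase the size of the outcome. Afterwards, nobody who lists a seat has higher priority there than its intended occupant, which removes the first difficulty. We then analyze the *school-optimal* stable matching. It has the same size as the student-optimal one, and the relevant rejection chains have already been carried out in it, which removes the second difficulty.

**Intermediate results needed.** A *strict seat market* has strict priorities and unit capacities, and we call its schools *seats*. Every seat prefers any student to being empty. We use two classical facts about such markets:

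- Seat-proposing deferred acceptance returns a stable matching (Gale and Shapley 1962).
- All stable matchings have the same size (McVitie and Wilson 1970).

We also use the following form of a result of Gale and Sotomayor (1985).

**Lemma 1 (Longer Lists Help the Seats).** *Let $\mu$ be stable in a strict seat market. Let some students, possibly none, append seats to their lists. Let $\nu$ be the outcome of seat-proposing deferred acceptance in the resulting market. Then every seat weakly prefers $\nu$ to $\mu$.*

Lemma 1 and Theorem 3 are proved in Appendix B.

### 4.2. Separate Lotteries Are Not Optimal

Under *multiple tie-breaking* (MTB), each school breaks its ties with its own independent uniform ordering. Every stable matching is maximal, so every stable mechanism guarantees $1/2$. MTB guarantees no more.

**Proposition 2.** *There are markets with $2k$ students, unit capacities and no priorities in which $\mathsf{OPT}=2k$ and MTB seats at most $k+O(k^{2/3})$ students in expectation.*

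The proof is in Appendix B. Under MTB a student with a long list receives many draws, so she tends to displace the students who have no alternative.

## 5. Rank Approximation by Strategyproof Mechanisms

We now adopt the setting of Chakrabarty and Swamy (2014). Capacities equal one, there are no priorities, and every list ranks all schools.

**Definition 6 (Rank Approximation).** Let $R_r$ be the largest number of students to whom a matching can give one of their first $r$ schools. A mechanism is an *$\alpha$-rank approximation* if, for every profile and every $r$, it gives such a school to at least $R_r/\alpha$ students in expectation.

**Theorem 4.** *With $n\ge9$ students and more than $\sqrt n$ schools, every strategyproof $\alpha$-rank approximation has $\alpha\ge\lfloor\sqrt n\rfloor/5$. RSD is a $\sqrt{2n}$-rank approximation.*

The proof is in Appendix C. An unrestricted stopping rule can reserve a school $b$ for the students who rank it first. A strategyproof mechanism must also respect the monotonicity of Ma's set function, so obtaining a school in $\{a,b\}$ must be at least as easy as obtaining $b$. When many students rank a crowded school $a$ first and $b$ second, this leaves little of $b$ for those who rank it first.

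## 6. Summary and Open Questions

Viewing a mechanism as a stopping rule, as Ma (2023) does for one buyer, determines how many students can be guaranteed a seat when their lists are private. The answer is a $1-1/e$ fraction of the optimum. The limit holds for every equilibrium of every mechanism, and deferred acceptance with a single lottery attains it under any priorities.

Two questions remain. Theorem 3 assumes that students rank schools strictly, and we do not know whether $1-1/e$ is attainable when both sides have ties. Also, many districts cap the length of lists. For lists of length at most $m$, Theorem 2 bounds the guarantee by $1-(1-1/m)^m$, but we have not determined the exact value.

## Appendix A. Proofs from Section 2

**Proof of Proposition 1.** Let $\mathcal X$ be the finite set of vectors $x^i(t)$. Each is nonnegative, with coordinates summing to at most one.

Fix a prefix $\rho$ of length $k$, let $j=\rho_k$, and fix $d_1,\dots,d_{k-1}$. For $x\in\mathcal X$ and integer $s$, define

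$$\psi_x(s)=\frac1{h_k}\sum_{r<k}d_rh_r\,x_{\rho_r}+s\,x_j,\qquad \Phi(s)=\max_{x\in\mathcal X}\psi_x(s),\qquad \Delta(s)=\Phi(s)-\Phi(s-1).$$

Every $\psi_x$ has slope in $[0,1]$, so $\Delta(s)\in[0,1]$.

Consider any type $t$ whose list begins with $\rho$ and whose vector $d$ begins with $d_1,\dots,d_{k-1},s$. Schools outside $\rho$ have utility between $0$ and $h_k/K$ for this type. Hence

$$h_k\,\psi_{x'}(s)\ \le\ u(t)\cdot x'\ \le\ h_k\Big(\psi_{x'}(s)+\frac1K\Big)\qquad\text{for all }x'\in\mathcal X.$$

By (1), the vector $x=x^i(t)$ therefore satisfies $\psi_x(s)\ge\Phi(s)-1/K$. It follows that

$$\Phi(s\pm1)\ \ge\ \psi_x(s\pm1)\ =\ \psi_x(s)\pm x_j\ \ge\ \Phi(s)-\frac1K\pm x_j.$$

These two inequalities rearrange to

$$\Delta(s)-\frac1K\ \le\ x_j\ \le\ \Delta(s+1)+\frac1K.\tag{3}$$

Over $s\in\{1,\dots,K\}$, the average of $\Delta(s+1)-\Delta(s)$ is $(\Delta(K+1)-\Delta(1))/K\le1/K$. Let $D(\rho)$ be the average of $\Delta(d_k)$ over $d_1,\dots,d_k$. It does not depend on how the list continues after $\rho$. Since $d$ is independent of the list, averaging (3) gives

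$$D(\rho)-\frac1K\ \le\ \bar x^i_j(\ell)\ \le\ D(\rho)+\frac2K\qquad\text{for every }\ell\in\mathcal L\text{ that begins with }\rho.$$

Define $z(\rho)$ as the minimum of $\bar x^i_j(\ell)$ over these lists. Both inequalities in the proposition follow. Finally, $z$ is a stopping rule, because $z\ge0$ and $\sum_kz(\ell_{1:k})\le\sum_k\bar x^i_{\ell_k}(\ell)\le1$ for each $\ell\in\mathcal L$. ∎

**Proof of Theorem 1.** Let $N_j\le q_j$ be the number of students seated at $j$. Since $\pi\ge0$,

$$\mathbb E\sum_jN_j\ \le\ \sum_j\pi_jq_j+\mathbb E\sum_j(1-\pi_j)N_j\ =\ \sum_j\pi_jq_j+\sum_{i=1}^n\mathbb E_\ell\sum_k(1-\pi_{\ell_k})\,\bar x^i_{\ell_k}(\ell).$$

Fix $i$ and take $z$ from Proposition 1. We have $1-\pi_j\le\min\{1,V_j\}$, so

$$(1-\pi_{\ell_k})\,\bar x^i_{\ell_k}(\ell)\ \le\ V_{\ell_k}\,z(\ell_{1:k})+\frac3K.$$

Lists have length at most $m$. It therefore remains to prove

$$\mathbb E_\ell\sum_kV_{\ell_k}\,z(\ell_{1:k})\ \le\ \sum_{j\in J}\lambda_jV_j.\tag{4}$$

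Let $X_1,X_2,\dots$ be the trajectory of the chain, and set $V_0=0$. If $X_\tau$ is a school visited for the first time, let $Z_\tau$ be the value of $z$ on the list recorded up to and including time $\tau$. Otherwise let $Z_\tau=0$. Put

$$W_\tau=1-\sum_{s\le\tau}Z_s,\qquad M_\tau=\sum_{s<\tau}Z_sV_{X_s}+W_{\tau-1}V_{X_\tau},$$

with $W_0=1$. The quantity $W_\tau$ is determined by $X_1,\dots,X_\tau$, and it is nonnegative because $z$ is a stopping rule. Also,

$$M_{\tau+1}-M_\tau=W_\tau\,(V_{X_{\tau+1}}-V_{X_\tau}).$$

By (2), this difference has nonpositive expectation given $X_1,\dots,X_\tau$. Thus

$$\mathbb E\sum_{s<\tau}Z_sV_{X_s}\ \le\ \mathbb E M_\tau\ \le\ \mathbb EM_1=\sum_{j\in J}\lambda_jV_j.$$

Letting $\tau\to\infty$ gives (4) by monotone convergence. ∎

## Appendix B. Proofs from Section 4

**Proof of Lemma 1.** Run the algorithm one proposal at a time. Each seat proposes to students in priority order. Each student holds the best listed seat that has proposed to her and rejects the others. It suffices to show that no seat $c$ is ever rejected by the student $\mu(c)$.

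Suppose otherwise, and consider the first such rejection, of $c$ by $i=\mu(c)$. Seat $c$ is on her original list, so she rejects it for a seat $c'$ that she prefers. Seats were appended only at the end, so $c'$ is on her original list too.

Seat $c'$ proposed to $i$ without having been rejected by $\mu(c')$. Hence $c'$ is empty under $\mu$ or ranks $i$ above $\mu(c')$. In either case $(i,c')$ blocks $\mu$ in the original market, a contradiction. ∎

When nothing is appended, the lemma says that seat-proposing deferred acceptance returns the *seat-optimal* stable matching.

**Proof of Theorem 3.** We ignore the probability-zero event that two lottery numbers coincide.

*Step 1: splitting schools into seats.* Replace school $j$ by $q_j$ seats that inherit its priorities and appear on every list in a fixed order. Given a stable matching of students to schools, place each school's students on its first seats in nonincreasing order of priority.

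The result is stable in the seat market. Any seat that a student prefers to her outcome is either an earlier seat of her own school or a seat of a school she prefers. In both cases it holds a student of weakly higher priority.

We apply this observation twice. With the original priorities, it gives a stable seat matching $\mu^*$ of size $\mathsf{OPT}$, which we fix before the lottery is drawn. With the tie-broken priorities, it shows that the outcome of STB has the common size of all stable matchings of the tie-broken seat market.

*Step 2: shortening the lists.* Cut the list of each student $i$ matched by $\mu^*$ immediately after $\mu^*(i)$. Give all other students empty lists. Let $\nu$ be the seat-optimal stable matching of this *short market* under the tie-broken priorities.

By Lemma 1, every seat filled by $\nu$ is also filled in the seat-optimal stable matching with the full lists. Hence STB seats at least $|\nu|$ students.

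The short market has the following property under the original priorities.

> **(P)** If $(i,c)\in\mu^*$, then no student who lists $c$ has strictly higher priority at $c$ than $i$.

Indeed, any other student who lists $c$ strictly prefers it to her seat in $\mu^*$. If her priority were higher, she and $c$ would block $\mu^*$.

*Step 3: sharing the gains.* For each pair $(i,c)\in\nu$, set

$$g_i=e^{y_i-1},\qquad g_c=1-e^{y_i-1}.$$

Students and seats unmatched by $\nu$ have gain zero. All gains are nonnegative, and they sum to $|\nu|$. Since $\mu^*$ is a matching, it suffices to prove

$$\mathbb E[g_i+g_c]\ \ge\ 1-1/e\qquad\text{for every }(i,c)\in\mu^*.\tag{5}$$

Fix such a pair and all lottery numbers other than $y_i$. Let $\nu^0$ be the seat-optimal stable matching of the short market after the list of $i$ is emptied. The stable matchings of that market do not depend on $y_i$, so neither does $\nu^0$.

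If $\nu^0$ gives $c$ to a student whose original priority at $c$ equals that of $i$, let $\theta$ be that student's lottery number. Otherwise let $\theta=1$.

*Claim A: $g_c\ge1-e^{\theta-1}$ for every $y_i$.* This is trivial if $\theta=1$, so assume $\theta<1$. Restoring the list of $i$ appends seats to an empty list. By Lemma 1, seat $c$ weakly prefers $\nu(c)$ to $\nu^0(c)$ in the tie-broken order. By (P), the priority of $\nu(c)$ is at most that of $i$, which equals that of $\nu^0(c)$. So $\nu(c)$ has the same priority as $\nu^0(c)$, and her lottery number is at most $\theta$. The claim follows.

*Claim B: if $y_i<\theta$, then $\nu$ matches $i$.* Suppose $i$ is unmatched. She lists $c$, so by stability $c$ holds a student who precedes her in the tie-broken order. Moreover, $\nu$ remains stable when the list of $i$ is emptied. By seat-optimality, $\nu^0(c)$ also precedes $i$. By (P), this student has the same priority as $i$ and a smaller lottery number. Thus $\theta<y_i$, a contradiction.

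Averaging over $y_i$, the two claims give

$$\mathbb E[g_i+g_c]\ \ge\ \int_0^\theta e^{y-1}\,dy+1-e^{\theta-1}\ =\ 1-\frac1e.$$

This holds for every value of the other lottery numbers, which proves (5). ∎

**Proof of Proposition 2.** There are $k$ popular schools and $k$ reserve schools, each with one seat. For each $j\le k$ there are two students. A *selective* student lists only popular school $j$. A *flexible* student lists all popular schools and then reserve school $j$. Giving everyone her last school seats all $2k$ students, so $\mathsf{OPT}=2k$.

Suppose MTB seats at least $s$ selective students. Then at least $s$ flexible students receive no popular school. The outcome is stable for the tie-broken priorities. So there are $s$ popular schools and $s$ flexible students such that each of these schools ranks its selective student above all $s$ of them.

For fixed sets of schools and students, this has probability $(s+1)^{-s}$, because the lotteries are independent. The probability of seating at least $s$ selective students is therefore at most

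$$\binom ks^2(s+1)^{-s}\ \le\ \Big(\frac{e^2k^2}{s^3}\Big)^s.$$

For $s=\lceil(2e^2k^2)^{1/3}\rceil$ this is at most $2^{-s}$. The expected size is then at most $k+s+k2^{-s}=k+O(k^{2/3})$. ∎

## Appendix C. Proofs from Section 5

**Proof of Theorem 4.** *Lower bound.* Let $k=\lfloor\sqrt n\rfloor\ge3$ and $p=1-k/n$. Choose distinct schools $a,b_1,\dots,b_k$. For each $j\le k$, fix two complete lists:

- One begins with $b_j$ and has probability $1/n$.
- The other begins with $(a,b_j)$ and has probability $p/k$.

These $2k$ probabilities sum to one. Draw the students' lists independently from this distribution.

Following Ma (2023), let $f_i(S)$ be the largest probability with which student $i$ can obtain a school in $S$ by reporting one of these lists. Here the probability includes the draw of the other students' lists. The function $f_i$ is increasing in $S$. By strategyproofness, if $S$ is the set of schools in a prefix of her list, then truthful reporting attains $f_i(S)$.

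Let $F=\sum_if_i$. Each school is assigned at most once, so the capacities of $a$ and $b_j$ give

$$p\,F(\{a\})\le1,\qquad \frac pk\Big(F(\{a,b_j\})-F(\{a\})\Big)\le1.$$

By monotonicity, $F(\{b_j\})\le F(\{a,b_j\})\le(k+1)/p$. Using $n\ge k^2$, the expected number of students who receive their first choice is

$$p\,F(\{a\})+\frac1n\sum_{j=1}^kF(\{b_j\})\ \le\ 1+\frac{k(k+1)}{n-k}\ \le\ 1+\frac{k+1}{k-1}\ \le\ 3.$$

Each $b_j$ is some student's first choice with probability $1-(1-1/n)^n\ge1-1/e$. Hence $\mathbb E[R_1]\ge(1-1/e)k$, and $\alpha\ge(1-1/e)k/3\ge k/5$.

*Upper bound.* Fix $r$ and a matching $\mu^*$ consisting of $R=R_r$ pairs, each of which gives a student one of her first $r$ schools. Let $G$ be the expected number of students who receive such a school under RSD.

For $(i,c)\in\mu^*$, let $\theta_i$ be the lottery number of the student who takes $c$ when RSD is run without $i$. Set $\theta_i=1$ if nobody takes it. If $y_i<\theta_i$, then $c$ is still free when $i$ chooses. Since $\theta_i$ does not depend on $y_i$, we get $G\ge\sum_i\mathbb E[\theta_i]$, where the sum is over the students in $\mu^*$.

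With no priorities, induction along the lottery order shows that the outcome of RSD is the unique stable matching of the tie-broken market. Lemma 1 therefore applies. If $\theta_i\le s<1$, then in the run with all students, $\mu^*(i)$ is taken by a student whose number is at most $s$.

The schools $\mu^*(i)$ are distinct, and on average $ns$ students have numbers at most $s$. Hence $\mathbb E\,|\{i:\theta_i\le s\}|\le ns$, and

$$G\ \ge\ \int_0^1\mathbb E\,|\{i:\theta_i>s\}|\,ds\ \ge\ \int_0^{R/n}(R-ns)\,ds\ =\ \frac{R^2}{2n}.$$

The first student receives her first choice, so also $G\ge1$. Multiplying the two bounds gives $G\ge R/\sqrt{2n}$. ∎
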